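\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Self-similar growth and universal profile of a vortex condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a vortex condensate grows self-similarly in the randomly forced 2D Navier--Stokes equations with $\Delta^8$ hyperviscosity, and we determine its shape. The setting is a sphere with a seed flow and a small-scale force that has a discrete rotational symmetry, in a limit where the Reynolds number at the forcing scale diverges. No closure is assumed. The mean flow absorbs all of the injected energy, forgets the seed, and approaches $U=\sqrt{6\epsilon t}\cos\theta$ outside the vortex cores. The vorticity therefore falls off as $r^{-1}$ rather than $r^{-5/4}$. With friction $\alpha$, the same proof gives the universal profile $\sqrt{3\epsilon/\alpha}$, previously obtained from approximate closures.
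\end{abstract}
\maketitle

A two-dimensional fluid stirred at small scales sends its enstrophy to still smaller scales and its energy to larger ones \cite{Kra}. If friction is weak, the energy collects at the size of the domain in a coherent flow, the condensate \cite{Kra,SY}. Chertkov, Connaughton, Kolokolov and Lebedev \cite{CCKL} simulated this process in a biperiodic box, with $\Delta^8$ hyperviscosity and no friction. They found a pair of vortices that holds most of the injected energy and grows self-similarly as $\sqrt t$. The vorticity at distance $r$ from a vortex center was close to $r^{-5/4}$, and an eddy-diffusivity argument placed the exponent between $6/5$ and $4/3$.

Later theory has concentrated on the stationary state. For injection rate $\epsilon$ and friction $\alpha$, Laurie {\it et al.} \cite{Lau} predicted the flat velocity profile $U=\sqrt{3\epsilon/\alpha}$ and observed it numerically. Steeper profiles are seen when the scale separation is moderate \cite{Par}. The prediction rests on a local closure, according to which the Reynolds stress times the mean shear equals $\epsilon$. This relation has been derived within the quasi-linear approximation \cite{KL,Fri,WB}, which is itself supported by a formal expansion \cite{BNT}; see \cite{FGS} for a review and for earlier sources. Falkovich \cite{Fal} solved the stationary closure on a sphere. To our knowledge, the closure has not been proved from the nonlinear equations, and the universal profile has not been shown to attract other initial flows.

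In this letter we prove both statements for a hyperviscous flow on a sphere. The closure and its stationary profiles belong to the works just cited. What is new is their rigorous derivation, including the whole period of growth. We use a sphere because it has no walls and, unlike the box, admits exactly circular vortices.

Let $\theta$ be the colatitude and $\lambda$ the longitude, and put $z=\cos\theta$, $g=1-z^2$ and $A=-\Delta$. The vorticity $\omega=A\psi$ obeys
\begin{equation}
d\omega+R\{\psi,\omega\}\,dt=-D\omega\,dt+\sum_j f_j\,dB_j,\qquad D=\alpha+\nu A^8 ,
\label{NS}
\end{equation}
where $\{\psi,\omega\}=\psi_z\omega_\lambda-\psi_\lambda\omega_z$, $\alpha\ge0$, and the $B_j$ are independent Brownian motions. The units are the radius, the bulk injection rate and the growth time, so $R$ counts the turnovers of the condensate in one growth time. Angular brackets denote the average over the sphere, $\|\cdot\|$ is the rms norm, and $\|f\|_s=\|A^{s/2}f\|$ is the norm of $H^s$. A bar denotes the average over $\lambda$. Functions of $z$ alone are called zonal.

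The forcing wavenumber $k$ tends to infinity, and we take $R=k^{24}$. The Reynolds number at the forcing scale is then $(Rk)^{2/3}/(\nu k^{16})=k^{2/3}/\nu$, which diverges. The local injection rate $\epsilon(z)$ is even, and is nearly uniform outside two polar cores of small radius $\delta$:
\begin{equation}
\epsilon=g^2w(z),\qquad 1-3\delta^2/g\le\epsilon\le1 ,
\label{eps}
\end{equation}
with $w$ smooth and positive on $[-1,1]$. The $f_j=A\psi_j$ are finitely many smooth functions such that, for every continuous $q(z)$,
\begin{equation}
\sum_j\|f_j\|^2\le Ck^2,\qquad \frac12\sum_j\langle q|\nabla\psi_j|^2\rangle\to\langle\epsilon q\rangle .
\label{force}
\end{equation}
They contain only harmonics $e^{in\lambda}$ with $|n|\ge m=\lceil k/\ln k\rceil$ and with $n$ divisible by an integer $n_0$. For example, take the $\psi_j$ proportional to $\sqrt\epsilon\,Y_{kn}$ with equal amplitudes, where $Y_{kn}$ runs over the allowed spherical harmonics of degree $k$. Their classical densities are those of great circles, which add up to the uniform density, so (\ref{force}) holds.

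The initial flow, or seed, is zonal with velocity $U=\Omega\sin\theta$. Its angular velocity $\Omega(z)$ is any smooth function with $\Omega_z>0$ on $[-1,1]$ and zero angular momentum, $\langle g\Omega\rangle=0$. It thus has a vortex at each pole. In these variables the local closure reads
\begin{equation}
g(\partial_t\Omega+\alpha\Omega)=-\partial_z\left(\epsilon/\Omega_z\right).
\label{closure}
\end{equation}
We write $\omega_c=-(g\Omega)_z$ for the vorticity of its solution, and $a^2(t)=(1-e^{-2\alpha t})/2\alpha$, which equals $t$ when $\alpha=0$.

Our first result concerns Eq.~(\ref{closure}). {\it For every seed it has a global smooth solution with $\Omega_z>0$. There is a profile $\Omega_*$, depending only on $\epsilon$, such that}
\begin{equation}
a^2+t_-e^{-2\alpha t}\le\left(\Omega_z/\Omega_*'\right)^2\le a^2+t_+e^{-2\alpha t},
\label{attract}
\end{equation}
{\it where $t_-$ and $t_+$ are the minimum and maximum of the middle expression at $t=0$. For $\sin\theta\ge C\delta$, with absolute constants,}
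\begin{equation}
\Omega_*\sin\theta=\sqrt6\,\cos\theta\left[1+O(\delta^2/\sin^2\theta)\right].
\label{profile}
\end{equation}

Our second result is that the Navier--Stokes flow follows this solution. {\it Fix a seed and any time $t_1$. Assume either (a) that $n_0=m$, or (b) that for each $t\le t_1$ the function $\partial_z\omega_c$ has exactly one zero in $[-1,1]$, simple and interior, and that $n_0$ is a sufficiently large integer independent of $k$ and $\nu$. Then for every sufficiently small $\nu>0$, with probability tending to one as $k\to\infty$, the solution of Eq.~(\ref{NS}) satisfies}
\begin{equation}
\sup_{t\le t_1}\|\bar\omega-\omega_c\|_4\le C\nu^{1/6},\qquad \sup_{t\le t_1}\|\omega-\bar\omega\|\le k^{-10},
\label{main}
\end{equation}
{\it with $C$ independent of $\nu$.} Case (a) covers every seed. Case (b) leaves room for non-zonal eddies of all sizes between $1/k$ and $1/n_0$, so the symmetry does not prevent an ordinary inverse cascade. An explicit example of case (b) is given below.

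Together the two results determine the growing condensate. Without friction, and outside the cores,
\begin{equation}
U=\sqrt{6t}\,\cos\theta\left[1+O(\delta^2/\sin^2\theta)\right]+O(t^{-1/2})+O(\nu^{1/6}).
\label{U}
\end{equation}
Since $t_1$ is arbitrary, the amplitude can grow by any factor. Multiplying (\ref{closure}) by $\Omega$ gives $\partial_t\langle U^2\rangle/2=\langle\epsilon\rangle$, so in the limit the condensate receives all of the injected energy. In dimensional form, the vorticity near either pole but outside the core is $\sqrt{6\epsilon t}/r$. With friction, $U$ relaxes instead to $\sqrt{3\epsilon/\alpha}\cos\theta$, which near the poles is the profile of Ref.~\cite{Lau}.

We begin the proofs with Eq.~(\ref{closure}). Friction is removed by using $e^{\alpha t}\Omega$ as the unknown and $(e^{2\alpha t}-1)/2\alpha$ as the time, so let $\alpha=0$. Divide (\ref{closure}) by $g$ and differentiate in $z$. The function $v=w/\Omega_z$ then satisfies
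\begin{equation}
\partial_tv=\frac{v^2}{w}(\Delta_6-4)v,\qquad \Delta_6=g\partial_z^2-6z\partial_z .
\label{v}
\end{equation}
The operator $\Delta_6$ is the Laplacian on zonal functions on the six-dimensional sphere, so the degeneracy at the poles is only apparent. A solution $t^{-1/2}v_*$ requires $(4-\Delta_6)v_*=w/2v_*$. Small and large constants are sub- and supersolutions of this equation, so it has a smooth positive solution. The maximum principle makes it unique, hence zonal and even. Let $\Omega_*$ be the odd function with $\Omega_*'=w/v_*$. Comparison in (\ref{v}) gives $(t+t_+)^{-1/2}v_*\le v\le(t+t_-)^{-1/2}v_*$, which is (\ref{attract}). These bounds keep (\ref{v}) uniformly parabolic on finite time intervals, so its solution is global and smooth \cite{Lie}.

To obtain (\ref{profile}), note that $\sigma_*=g^2v_*=\epsilon/\Omega_*'$ solves $(\sigma'/g)'=-\epsilon/2\sigma$ with $\sigma(\pm1)=0$. Substitution shows that this problem has the explicit solutions
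\begin{equation}
\Omega_b=\frac{\mu z}{\sqrt G},\qquad \epsilon_b=1-\frac{3b^2}{G}+\frac{2b^3}{G^{3/2}},\qquad \sigma_b=\frac\mu6\,G^{3/2}\epsilon_b ,
\label{family}
\end{equation}
where $b\ge0$, $G=g+b^2$ and $\mu^2=6/(1+b^2)$. Since $\epsilon\le\epsilon_0=1$, the difference $\sigma_*-\sigma_0$ cannot have a positive maximum, so $\sigma_*\le\sigma_0=g^{3/2}/\sqrt6$. In the region $g\ge4\delta^2$ we have $\epsilon_{2\delta}\le1-3\delta^2/g\le\epsilon$. The same argument there gives $\sigma_*\ge\sigma_{2\delta}-C\delta^3$, where the constant accounts for the boundary values. Hence $\Omega_*'=\sqrt6\,g^{-3/2}[1+O(\delta^2/g)]$, and integration from the equator gives (\ref{profile}).

The family (\ref{family}) also provides the example of case (b). Its vorticity gradient is
\[
\mu z\left[2G^{-1/2}+(1+b^2)G^{-3/2}+3b^2(1+b^2)G^{-5/2}\right],
\]
which has a single simple zero. For $\epsilon=\epsilon_\delta$, the condition on $\omega_c$ therefore holds at all times for any positive multiple of $\Omega_\delta$. It holds up to time $t_1$ for all sufficiently close seeds.

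We now prove (\ref{main}). We first restore hyperviscosity in the closure. We then show that the mean shear keeps the fluctuations small, and finally read off the Reynolds stress from their energy balance. We use two facts throughout: $H^{j+2}\subset C^j$, and $\partial_z$ maps zonal $C^{j+2}$ functions on the sphere boundedly to $C^j$, including at the poles.

For a zonal vorticity with $\Omega_z>0$, define $N(\omega)$ by $\langle N\chi\rangle=\langle\epsilon\chi_{zz}/\Omega_z\rangle$ for zonal $\chi$. By these two facts, $N$ is Lipschitz from $H^4$ to $H^{-6}$ near $\omega_c$. Equation (\ref{closure}) is $\partial_t\omega_c=-\alpha\omega_c+N(\omega_c)$. Let $\omega_\nu$ solve $\partial_t\omega_\nu=-D\omega_\nu+N(\omega_\nu)$ with the same initial value. The smoothing estimate
\begin{equation}
\|e^{-tD}f\|_{s+j}\le C(\nu t)^{-j/16}\|f\|_s
\label{smooth}
\end{equation}
shows that $\omega_\nu$ exists, and is continuous in $H^8$, as long as it stays near $\omega_c$ in $H^4$. The difference $y=\omega_\nu-\omega_c$ obeys
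\[
\partial_ty=-Dy+N(\omega_\nu)-N(\omega_c)-\nu A^8\omega_c .
\]
Pair this with $A^{-1}y$. The nonlinear terms contribute $\langle\epsilon(Q_\nu-Q_c)(1/Q_\nu-1/Q_c)\rangle\le0$, where $Q_\nu$ and $Q_c$ are the two values of $\Omega_z$. Thus $\|y\|_{-1}\le C\nu$. Duhamel's formula over the preceding time $s$, or from $t=0$ if that is shorter, gives
\[
\sup\|y\|_4\le C\nu(\nu s)^{-5/16}+C\nu^{-5/8}s^{3/8}\sup\|y\|_4+C\nu s .
\]
Taking $s$ to be a small multiple of $\nu^{5/3}$ yields $\|y\|_4\le C\nu^{1/6}$ up to time $t_1$. It remains to prove the bound on $\omega-\bar\omega$ and to show that $\bar\omega\to\omega_\nu$ as $k\to\infty$. From here on $\nu$ is fixed and constants may depend on it.

Consider first the linearized dynamics. By a frozen profile we mean the truncation, at spherical degree $k$, of a zonal vorticity lying within a small distance $c_0$ of some $\omega_\nu(t)$ in $H^8$. Its angular velocity satisfies $1/C\le\Omega_z\le C$ and $|\nabla^{j+2}\Omega|\le C_jk^j$. On the harmonic $n$, taken positive, define
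\[
{\cal L}h=-iRn(\Omega h-\beta\phi)-Dh,\qquad \phi=A^{-1}h .
\]
Here either $\beta=0$ and $n\ge m$, or we are in case (b), $\beta$ is the $z$-derivative of the frozen vorticity, and $n\ge n_0$. We claim that for large $k$,
\begin{equation}
\|e^{t{\cal L}}\|\le C\exp(-t\ell^{-16}/C),\qquad \ell=(Rn^2)^{-1/18}\le k^{-4/3}.
\label{decay}
\end{equation}

For $\beta=0$ we use the ordinary norm. Otherwise let $z_0$ be the zero of $\beta$ and put $\kappa=[\Omega-\Omega(z_0)]/\beta$. This function has one sign, is bounded away from zero, and satisfies $|\nabla^j\kappa|\le C_jk^j$. For large $n_0$, Arnold's form $|\langle\kappa|h|^2-|\nabla\phi|^2\rangle|$ \cite{Arn} is equivalent to $\|h\|^2$, and the inviscid part of ${\cal L}$ conserves it. In either scalar product, Leibniz' rule and interpolation give
\begin{equation}
-{\rm Re}\,({\cal L}h,h)\ge\|h\|_8^2/C-Ck^{16}\|h\|^2 .
\label{accr}
\end{equation}
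Wei's theorem \cite{Wei} states that an $m$-accretive operator $X$ satisfies $\|e^{-tX}\|\le e^{\pi/2-t\Psi}$, where $\Psi$ is the infimum of $\|(X-i\xi)h\|$ over real $\xi$ and unit $h$. We apply it to $X=Ck^{16}-{\cal L}$. Since $k^{16}\ll\ell^{-16}$, it suffices to exclude a sequence $k\to\infty$ with $\|h\|=1$, $c$ real and $\|({\cal L}+iRnc)h\|=o(\ell^{-16})$. We do this by cutting out the critical layer, as in resolvent estimates for shear flows \cite{CLWZ}.

For such a sequence, (\ref{accr}) gives $\|h\|_j=o(\ell^{-j})$ for $1\le j\le8$. Put $\eta=\beta\phi$. Since $1/Rn=n\ell^{18}$, every test function $\zeta$ satisfies
\begin{equation}
|\langle[(\Omega-c)h-\eta]\zeta^*\rangle|\le o(n\ell^2)\left(\|\zeta\|+\ell^8\|\zeta\|_8\right).
\label{test}
\end{equation}
Because $n\|h/\sin\theta\|\le\|h\|_1$, we must have $n\ell\to0$, and $h$ has norm $o(1)$ in the caps $\sin\theta\le4n\ell$. By the one-dimensional Sobolev inequality, its squared norm in any belt of latitudes of width $4\ell$ is at most $C\ell\|h\|_1=o(1)$.

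Suppose that $\Omega=c$ at a point $z_c=\cos\theta_c$ with $\sin\theta_c\ge2n\ell$. Then let $\rho$ be a cutoff that vanishes for $|\theta-\theta_c|\le\ell$ and equals one for $|\theta-\theta_c|\ge2\ell$. If there is no such point, let $\rho$ vanish for $\sin\theta\le3n\ell$ and equal one for $\sin\theta\ge4n\ell$. In both cases $\|\rho h\|\to1$, and $C|\Omega-c|\ge n\ell^2+\ell\sin\theta$ on the support of $\rho$. The $j$th derivatives of $\rho^2/(\Omega-c)$ are therefore $O(\ell^{-j}/n\ell^2)$. Taking $\zeta=\rho^2h/(\Omega-c)$ in (\ref{test}) gives
\begin{equation}
1\le o(1)+\|\rho\eta/(\Omega-c)\| .
\label{contra}
\end{equation}
For $\beta=0$ this is already a contradiction.

For $\beta\ne0$ we show that the last term is at most $C/n+o(1)$. In the coordinate $x={\rm artanh}\,z$, the function $\phi$ is the convolution of $gh$ with $e^{-n|x|}/2n$. Young's inequality with the weight $\cosh x$ gives $\|\phi_z\|+n\|\phi/g\|\le2/(n-1)$. Since $\beta$ and $g\beta_z$ are bounded, $\|\eta_z\|+\|\eta/g\|\le C/n$. If there is no point $z_c$ as above, then $C|\Omega-c|\ge g$ on the support of $\rho$, and the bound follows. Otherwise the excluded belt has width $d\sim\ell\sin\theta_c\ge n\ell^2$ in $z$. Take for $\zeta$ in (\ref{test}) a bump on this belt times $e^{in\lambda}$. This shows that the weighted average of $\eta$ there is $o(\sqrt d)$, and so $|\eta(z_c)|\le\sqrt d\,[C\|\eta_z\|+o(1)]$. Hardy's inequality now gives
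\[
\|\rho\eta/(z-z_c)\|\le C\|\eta_z\|+C|\eta(z_c)|/\sqrt d\le C/n+o(1).
\]
This contradicts (\ref{contra}) for $n\ge n_0$ and proves (\ref{decay}). The constants that fix $n_0$ involve only $\min\Omega_z$, the position of $z_0$ and the $C^2$ norm of the vorticity. They do not depend on $\nu$.

We return to the nonlinear equation. Write $\omega=\bar\omega+h$, $\psi=\bar\psi+\phi$ and, from now on, $\Omega=\bar\psi_z$. Define the Reynolds stress $\sigma=-Rg\phi_\lambda\phi_z$. Integration by parts gives $R\langle p\phi_\lambda h\rangle=-\langle p_z\sigma\rangle$ for any zonal $p$. Hence, exactly,
\begin{eqnarray}
\partial_t\bar\omega&=&-D\bar\omega+F,\qquad\langle F\chi\rangle=\langle\sigma\chi_{zz}\rangle,\label{mean}\\
dh&=&-R\left[\Omega h_\lambda-\bar\omega_z\phi_\lambda+\{\phi,h\}-\overline{\{\phi,h\}}\right]dt-Dh\,dt+\sum_jf_j\,dB_j .\label{fluct}
\end{eqnarray}
Split $h=h_>+h_<$ into harmonics with $|n|\ge m$ and $|n|<m$. The flow keeps the $n_0$-fold symmetry of the force, so $h_<=0$ in case (a). Below, $\lesssim$ and $\approx$ ignore constants and powers of $\ln k$. We introduce the scales
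\[
K=k^{13/9},\quad \tau=K^{-16}\ln^2k,\quad T=R\tau\approx k^{8/9},\quad H=k\sqrt\tau\ln k\approx k^{-95/9}.
\]
Let $\tau_0$ be the multiple of $\tau$ closest to $k^{-64/3}\ln k$, so that $R\tau_0\approx k^{8/3}$. We divide time into short blocks of length $\tau$ and long blocks of length $\tau_0$. The right-hand side of (\ref{decay}) tends to zero over a short block if $n\ge m$, and over a long block for every $n\ge n_0$.

Stop the flow at $t_1$, or earlier if equality is reached in one of
\begin{equation}
\|h_>\|\le H,\qquad\|h_<\|\le H/k^2,\qquad\|\bar\omega-\omega_\nu\|_8\le c_0 .
\label{boot}
\end{equation}
We will show that an early stop has vanishing probability. Each exceptional event below has probability smaller than any power of $k$. The number of blocks is polynomial in $k$, so all these events can be discarded together.

Until the stop,
\begin{equation}
\|\nabla\phi\|\lesssim H/k,\qquad\|\phi\|\lesssim H/k^2,\qquad\|F\|_{-7}\lesssim\langle|\sigma|\rangle\lesssim T .
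\label{apriori}
\end{equation}
By (\ref{smooth}) and (\ref{mean}), the change of $\bar\omega$ in $H^j$ over a long block is $\lesssim\tau_0^{(8-j)/16}(1+T\tau_0^{1/16})\lesssim k^{j-8}$ for $j=2,4$. Within a block, $\Omega$ therefore differs uniformly by $\lesssim k^{-6}$ from its value in the profile frozen at the start. For $\Omega_z$ and $\bar\omega_z$ the difference is $\lesssim k^{-4}$.

Apply It\^o's formula to $\|h\|^2$ on a short block. Advection does not contribute. The term with $\bar\omega_z$ is $\lesssim RH^2/k\ll k^2$, and the injection is $O(k^2)$. The martingale has quadratic variation $O(H^4/\ln^2k)$, so it exceeds $H^2$ with probability at most $\exp(-\ln^2k/C)$. Consequently, on each short block,
\begin{equation}
\int\|h\|_8^2\,dt\lesssim H^2,\qquad \int\|\{\phi,h\}\|\,dt\lesssim\int\|h\|_1^2\,dt\lesssim\tau K^2H^2 .
\label{enstrophy}
\end{equation}
The last step uses $\|h\|_1^2\le K^2\|h\|^2+K^{-14}\|h\|_8^2$.

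For $h_>$ we use Duhamel's formula on a short block, with the frozen operator ${\cal L}$ for $\beta=0$, which generates contractions. The remaining drift terms of (\ref{fluct}) contribute
\[
\lesssim T\left(k^{-6}KH+H/k+K^2H^2\right)=o(H).
\]
The stochastic convolution stays below $H/4$, by the same martingale bound applied to its squared norm. Thus if $\|h_>\|\le H/2$ at the start of a block, it stays strictly below $H$, and by (\ref{decay}) it is again at most $H/2$ at the end.

The part $h_<$ is not forced. For it we use long blocks and the operator with $\beta\ne0$. The remaining terms contribute
\[
\lesssim R\tau_0\left[(k^{-5}+k^{-4})H/k^2+K^2H^2\right]=o(H/k^2).
\]
By (\ref{decay}) and induction over the blocks, $\|h_<\|=o(H/k^2)$. Neither of the first two bounds in (\ref{boot}) is reached.

It remains to identify $F$. The bound (\ref{apriori}) on the stress diverges with $k$, but it is good enough to control the errors in the energy balance. Fix a long block and a zonal $\chi$ with $\|\chi\|_7\le1$. The function $q_0=\chi_{zz}/\Omega_z$, taken at the start of the block, is bounded in $C^1$. So is $q=e^{-A/k^2}q_0$, which also satisfies $|q-q_0|\le C/k$ and $|\nabla^jq|\le C_jk^j$. Consider the weighted energy ${\cal E}=\langle q\phi h\rangle/2$. Its gradient with respect to $h$ is
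\[
\tfrac12\left[q\phi+A^{-1}(qh)\right]=q\phi+\phi_1,\qquad A\phi_1=\nabla q\cdot\nabla\phi+\tfrac12\phi\Delta q .
\]
Writing $2A\phi_1=\nabla\cdot(\phi\nabla q)+\nabla q\cdot\nabla\phi$ and treating the two groups of harmonics separately, we find $\|\nabla\phi_1\|\lesssim H/k^2$.

We evaluate the terms of $d{\cal E}$ in turn. Advection by the mean flow gives
\begin{eqnarray*}
-R\langle q\phi\,\Omega h_\lambda\rangle&=&-\langle(q\Omega)_z\sigma\rangle,\\
-R\langle\phi_1\Omega h_\lambda\rangle&=&-R\langle\phi_\lambda A(\Omega\phi_1)\rangle=\langle q_z\Omega\sigma\rangle+O(R\|\nabla\phi_1\|\|\nabla\phi\|).
\end{eqnarray*}
The terms with $q_z$ cancel, leaving $-\langle q\Omega_z\sigma\rangle$. This equals $-\langle F\chi\rangle$ up to an error $\lesssim T/k\approx k^{-1/9}$. The remainder in the second line is also $\lesssim T/k$. So is the term with $\bar\omega_z$, because $\langle q\bar\omega_z\phi\phi_\lambda\rangle=0$. The self-interaction gives $-R\langle h\{q\phi+\phi_1,\phi\}\rangle$, which is $\lesssim RH^3\approx k^{-23/3}$ since $H^1\subset L^4$.

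Friction contributes $\lesssim H^2/k^2$. The hyperviscous term is bounded by
\[
C\left(\|q\phi\|_8+\|qh\|_6\right)\|h\|_8\lesssim\left(\|h\|_6+k^6H\right)\|h\|_8\lesssim K^{-2}\|h\|_8^2+K^{14}H^2 .
\]
By (\ref{enstrophy}), its average over the block is $\lesssim(k/K)^2\to0$. The It\^o term is $\frac12\sum_j\langle q\psi_jf_j\rangle=\langle\epsilon q\rangle+o(1)$ by (\ref{force}). The convergence is uniform in $\chi$, because bounded sets of $C^1$ are precompact in $C^0$. This term therefore equals $\langle N(\bar\omega)\chi\rangle+o(1)$ throughout the block.

The values of ${\cal E}$ at the ends of the block are $\lesssim\tau\ll\tau_0$. Finally, the martingale part is linear in $\chi$, so it is a martingale with values in the Hilbert space $H^{-7}$. Its quadratic variation is $\lesssim\tau_0(H/k)^2\sum_j\|\nabla\psi_j\|^2\lesssim\tau\tau_0$. Since $\tau/\tau_0\approx k^{-16/9}$, the Burkholder--Davis--Gundy inequality bounds it by $k^{-1/2}\tau_0$ outside an exceptional event. Adding all the terms, we obtain on every completed long block
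\begin{equation}
\left\|\frac1{\tau_0}\int\left[F-N(\bar\omega)\right]dt\right\|_{-7}=o(1),
\label{stress}
\end{equation}
uniformly over the blocks. This is the local closure.

To finish, insert $F-N(\bar\omega)$ into Duhamel's formula for (\ref{mean}). As a map from $H^{-7}$ to $H^8$, the semigroup $e^{-tD}$ has norm $O(t^{-15/16})$, and its time derivative has norm $O(t^{-31/16})$. By (\ref{apriori}), the last two long blocks contribute $\lesssim T\tau_0^{1/16}\approx k^{-4/9}$. On each earlier block we replace the semigroup by its value at the end of that block, with a total error of the same order. What is left is $o(1)$ by (\ref{stress}). Therefore
\[
\|\bar\omega-\omega_\nu\|_8(t)\le o(1)+C\int_0^t(t-s)^{-15/16}\|\bar\omega-\omega_\nu\|_8(s)\,ds .
\]
The singular Gronwall inequality makes the left-hand side $o(1)$. The third bound in (\ref{boot}) is not reached either, so the flow runs until $t_1$ and (\ref{main}) follows.

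In summary, we have derived the $\sqrt t$ growth of a vortex condensate, its amplitude and its shape from the nonlinear equation with the dissipation used in Ref.~\cite{CCKL}. In the limit considered the vorticity exponent is $1$, and the same profile is reached from every monotone seed. The proof assumes a seed, so it does not describe the birth of the condensate from rest. It takes $k\to\infty$ with $R=k^{24}$ before $\nu\to0$, and it does not cover ordinary viscosity or the biperiodic box. The force is tapered in the cores and has a discrete rotational symmetry. This symmetry removes the lowest angular harmonics, which dominate the fluctuation energy in simulations \cite{FH}. Whether the profile can be established in their presence remains open.

\begin{thebibliography}{99}
\bibitem{Kra} R. H. Kraichnan, Phys. Fluids {\bf 10}, 1417 (1967).
\bibitem{SY} L. M. Smith and V. Yakhot, Phys. Rev. Lett. {\bf 71}, 352 (1993).
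\bibitem{CCKL} M. Chertkov, C. Connaughton, I. Kolokolov, and V. Lebedev, arXiv:nlin/0612052; Phys. Rev. Lett. {\bf 99}, 084501 (2007).
\bibitem{Lau} J. Laurie, G. Boffetta, G. Falkovich, I. Kolokolov, and V. Lebedev, Phys. Rev. Lett. {\bf 113}, 254503 (2014).
\bibitem{Par} V. Parfenyev, Phys. Rev. E {\bf 106}, 025102 (2022).
\bibitem{KL} I. Kolokolov and V. Lebedev, Phys. Rev. E {\bf 93}, 033104 (2016).
\bibitem{Fri} A. Frishman, Phys. Fluids {\bf 29}, 125102 (2017).
\bibitem{WB} E. Woillez and F. Bouchet, EPL {\bf 118}, 54002 (2017).
\bibitem{BNT} F. Bouchet, C. Nardini, and T. Tangarife, J. Stat. Phys. {\bf 153}, 572 (2013).
\bibitem{FGS} A. Frishman, S. Gom\'e, and A. Svirsky, arXiv:2602.20067.
\bibitem{Fal} G. Falkovich, Proc. R. Soc. A {\bf 472}, 20160287 (2016).
\bibitem{Lie} G. M. Lieberman, {\it Second Order Parabolic Differential Equations} (World Scientific, Singapore, 1996).
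\bibitem{Arn} V. I. Arnold and B. A. Khesin, {\it Topological Methods in Hydrodynamics} (Springer, New York, 1998), Ch. II.
\bibitem{Wei} D. Wei, Sci. China Math. {\bf 64}, 507 (2021); arXiv:1811.11904, Theorem 1.3.
\bibitem{CLWZ} Q. Chen, T. Li, D. Wei, and Z. Zhang, Arch. Ration. Mech. Anal. {\bf 238}, 125 (2020).
\bibitem{FH} A. Frishman and C. Herbert, Phys. Rev. Lett. {\bf 120}, 204505 (2018).
\end{thebibliography}

\end{document}
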